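# A short proof of polynomial convergence to the nonequilibrium steady state of an energy exchange chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao Li proved that a heat conduction chain with exchange rates $\min\{K,\sqrt{x_i},\sqrt{x_{i+1}}\}$ has a unique steady state, forgets its initial condition at rate $t^{-2+\gamma}$, and approaches the steady state at rate $t^{-1+\gamma}$. We give a short, self-contained proof of all of Li's main results. It uses one telescoping sum, one sweep along the chain, and Minkowski's inequality. We also show that the distance to the steady state is $t^{-1+o(1)}$ from every starting point.

## 1. Model and results

Fix $N\ge1$ and $K,T_L,T_R>0$. A state is a vector of energies $x\in\Omega=(0,\infty)^N$, and we put $x_0=T_L$, $x_{N+1}=T_R$. For $0\le i\le N$, *bond* $i$ joins $i$ to $i+1$ and rings at rate
$$r_i(x)=\min\{K,\sqrt{x_i},\sqrt{x_{i+1}}\}.$$
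At each ring, an independent uniform variable $u\in(0,1)$ is drawn.

- If $0<i<N$, the pair $(x_i,x_{i+1})$ becomes $(us,(1-u)s)$, where $s=x_i+x_{i+1}$.
- Bonds $0$ and $N$ are the *bath bonds*. Bond $0$ replaces $x_1$ by $u(x_1+\xi)$, and bond $N$ replaces $x_N$ by $u(x_N+\xi)$. Here $\xi$ is an independent exponential variable of mean $T_L$ or $T_R$, respectively.

Let $P_t$ be the semigroup of this process. We write $\mu(f)=\int f\,d\mu$ and $\|\mu-\nu\|=\sup_{|f|\le1}|\mu(f)-\nu(f)|$.

### Known results

The model is a variant of the Kipnis–Marchioro–Presutti chain [KMP]. The best results we know for it are due to Li [L], following work of Li and Young [LY] on a related equilibrium system. Let $\mathcal M_\eta$ be the class of probability measures that integrate
$$\sum_{i=1}^N x_i+\sum_{k=1}^N\sum_{i=1}^{N-k+1}(x_i+\dots+x_{i+k-1})^{a_k\eta-1},\qquad a_k=1-\frac{2^{k-1}-1}{2^N-1}.$$
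Theorems 1–3 and Proposition 4 of [L] say that for every $\gamma\in(0,1)$ there is an $\eta>0$ such that the following hold.

1. $\|\mu P_t-\nu P_t\|=o(t^{-2+\gamma})$ for $\mu,\nu\in\mathcal M_\eta$.
2. There is a unique invariant probability measure $\pi$. It is absolutely continuous, and $\|\mu P_t-\pi\|=o(t^{-1+\gamma})$ for $\mu\in\mathcal M_\eta$.
3. Under $\mu\in\mathcal M_\eta$, correlations of bounded observables are $O(t^{-2+\gamma})$.
4. Some $\nu\ll\pi$, independent of $\gamma$, satisfies $\|\nu P_t-\pi\|\ge c(1+t)^{-1-\gamma}$.

### The theorem

Put $M_a(x)=\sum_{i=1}^N(x_i+x_i^{-a})$. Note that $M_a\ge1$ for $a>0$.

**Theorem.** *The process has a unique invariant probability measure $\pi$, and $\pi$ is absolutely continuous with respect to Lebesgue measure. Let $1<q<2a<2$. There are constants $c,C>0$, depending only on $a,q,N,K,T_L,T_R$, such that for all $t\ge0$, all probability measures $\mu,\nu$ that integrate $M_a$, and all bounded measurable $f,h$:*

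(i) $\|\mu P_t-\nu P_t\|\le C\,(\mu(M_a)+\nu(M_a))\,(1+t)^{-q}$;

(ii) $\|\mu P_t-\pi\|\le C\,\mu(M_a)\,(1+t)^{1-q}$;

(iii) $|\mu(f\,P_th)-\mu(f)\,\mu(P_th)|\le C\,\mu(M_a)\,\|f\|_\infty\|h\|_\infty\,(1+t)^{-q}$;

(iv) $\|\mu P_t-\pi\|\ge c\,(\mu(M_a)+t)^{-1/(2a-1)}$.

*Moreover, there is a probability measure $\nu_*\ll\pi$ such that*

(v) $\|\nu_*P_t-\pi\|\ge c\,(1+t)^{-1}$ *for all $t\ge0$.*

This contains statements 1–4. Given $\gamma$, take any $\eta\in(0,\gamma/2)$, put $a=1-\eta$, and choose $q\in(2-\gamma,2a)$. Since $a_1=1$, every measure in $\mathcal M_\eta$ integrates $M_a$.

### What is new

The main contribution is the proof. The only earlier proof we know is the one in [L], which Li and Xie [LX, §2.3] describe as 35 pages of technical calculation. We simplify it in three places.

- **Low energies.** We keep Li's idea of using negative powers of block energies. Li uses a different exponent for each block length, and matches each growing term with a shrinking one by a case analysis. We use a single exponent, and the drift telescopes (Lemma 1).
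- **High energies and minorization.** Li prescribes a separate sequence of rings for each. One sweep of $N$ rings gives both (Lemma 2).
- **Combining the estimates.** Li uses an induced chain, energy flux bounds over its excursions, Nummelin splitting and renewal theory. We measure drift in the $L^q$ norm. The two Lyapunov functions then add, by Minkowski's inequality, and the same inequality bounds the coupling time (Lemma 3).

No result of [L] and no ergodic theorem for Markov chains is used.

Part (iv) also appears to be new. The closing remark of [L] reports numerical evidence for a lower bound within $\mathcal M_\eta$, but leaves it unproved. Together, (ii) and (iv) give $\|P_t(x,\cdot)-\pi\|=t^{-1+o(1)}$ for every $x\in\Omega$.

## 2. Notation

Fix $1<q<2a<2$. The letters $c,C$ denote positive constants as in the Theorem, and may change from line to line. Put
$$m_0=\min\{1,K^2,T_L,T_R\},\qquad m(x)=\min\{m_0,x_1,\dots,x_N\},\qquad W(x)=1+\sum_{i=1}^Nx_i.$$
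Thus $m\le1$ and $\sqrt m\le r_i\le K$ for every $i$. Write $P=P_1$.

Let $Q_i$ be the Markov kernel of one ring of bond $i$. The generator is $Lf=\sum_ir_i(Q_if-f)$. With $\lambda=(N+1)K$, the operator $Q=\mathrm{Id}+L/\lambda$ is a Markov kernel, and
$$P_t=e^{-\lambda t}\sum_{n\ge0}\frac{(\lambda t)^n}{n!}\,Q^n.\tag{1}$$
For finite measurable functions $f,h\ge0$ and a constant $b\ge0$,
$$Lf\le b-h\quad\Longrightarrow\quad P_tf\le f+bt-\frac{1-e^{-\lambda t}}{\lambda}\,h.\tag{2}$$
Indeed, $Qf\le f+(b-h)/\lambda$. Since $h\geq 0$, induction gives $Q^nf\le f+(nb-h)/\lambda$ for $n\ge1$, and we insert this in (1).

## 3. Low energies: a telescoping sum

**Lemma 1.** *There is a function $V$ with $m^{-a}\le V\le Cm^{-a}$ and $LV\le C-\tfrac12m^{1/2-a}$.*

*Proof.* A *block* is a nonempty interval $I\subset\{1,\dots,N\}$. Put
$$S_I=\sum_{i\in I}x_i,\qquad V_k=\sum_{\text{blocks }|I|=k}S_I^{-a},\qquad V_{N+1}=0.$$
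Only the two bonds that leave $I$ can change $S_I$. Let $e$ be one of them, and let $S_I'$ be the value of $S_I$ after $e$ rings.

- If $e$ is a bath bond, then $S_I'\ge u\xi$. Since $a<1$, we get $r_eQ_e(S_I^{-a})\le K\,\mathbb E(u\xi)^{-a}\le C$.
- Otherwise, let $J$ be the block obtained by adding the outer endpoint of $e$ to $I$. The block $I$ receives a uniform fraction $u'\in\{u,1-u\}$ of the pooled energy and keeps all the other energy of $J$. So $S_I'\ge u'S_J$. Since $r_e\le\sqrt{S_J}$, we get $r_eQ_e(S_I^{-a})\le S_J^{1/2-a}/(1-a)$.

In both cases $r_eS_I^{-a}\ge\sqrt m\,S_I^{-a}$. Sum over the blocks $I$ of length $k$. Each block $J$ of length $k+1$ occurs twice, so with $\kappa=2/(1-a)$,
$$LV_k\le C-\sqrt m\,V_k+\kappa\sum_{|J|=k+1}S_J^{1/2-a}.$$
For all $R,S>0$ we have
$$S^{1/2-a}\le\sqrt{Rm}\;S^{-a}+(Rm)^{1/2-a}.$$
The first term suffices if $S\le Rm$, and the second if $S>Rm$, because $a>1/2$. Hence, for every $R>0$,
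$$LV_k\le C+\sqrt m\,\big(\kappa\sqrt R\,V_{k+1}-V_k\big)+\kappa NR^{1/2-a}\,m^{1/2-a}.$$

Set $w_1=1$. Given $w_k$, choose a constant $R_k$ so large that $w_k\kappa NR_k^{1/2-a}\le\frac1{2N}$, and set $w_{k+1}=\kappa\sqrt{R_k}\,w_k$. Then
$$w_kLV_k\le C+\sqrt m\,(w_{k+1}V_{k+1}-w_kV_k)+\tfrac1{2N}\,m^{1/2-a}.$$
These inequalities telescope. For $V=m_0^{-a}+\sum_{k=1}^Nw_kV_k$ they give
$$LV\le C-\sqrt m\,V_1+\tfrac12m^{1/2-a}.$$
Since $V_1\ge m^{-a}-m_0^{-a}$ and $m\le1$, both the drift bound and $V\ge m^{-a}$ follow. Finally, $V\le Cm^{-a}$ because $m_0$ and all the $S_I$ are at least $m$. ∎

## 4. High energies and minorization: one sweep

**Lemma 2.** *For every $x\in\Omega$, with $m=m(x)$,*
$$P(x,dy)\ge c\,m^{N/2}\,W(x)^{-N}\,\mathbf 1_{(0,m/2)^N}(y)\,dy,\tag{3}$$
$$PW(x)\le W(x)+C-c\,m^{N/2}\,W(x).\tag{4}$$

*Proof.* Starting from $x$, ring the bonds $1,2,\dots,N$ in this order. Let $u_1,\dots,u_N$ be the uniform variables used, $\xi$ the bath variable, and $Y$ the final state. Explicitly, put $z_1=x_1$ and
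$$s_i=\begin{cases}z_i+x_{i+1},&i<N,\\ z_N+\xi,&i=N,\end{cases}\qquad Y_i=u_is_i,\qquad z_{i+1}=(1-u_i)s_i.$$
Thus $z_i$ is the energy of site $i$ just before bond $i$ rings, and $z_{N+1}$ is the energy handed to the bath. Let
$$G=\{1\le\xi\le2,\ \ u_i<\tfrac12\text{ for all }i\}.$$
If $1\le\xi\le2$, then $m\le s_i\le2W(x)$ for all $i$. On $G$ we therefore have $z_i\ge m/2$, so each bond has rate at least $\sqrt{m/2}$ when its turn comes. Keep only the term $n=N$ in (1), and use $\lambda Q\ge r_iQ_i$. For every measurable $f\ge0$ this gives
$$Pf(x)\ge\frac{e^{-\lambda}}{N!}\,(r_1Q_1)\cdots(r_NQ_N)f(x)\ge c\,m^{N/2}\,\mathbb E[f(Y)\mathbf 1_G].\tag{5}$$

*Proof of (3).* Given $\xi\in[1,2]$ and $Y_1,\dots,Y_{i-1}$, the variable $Y_i$ is uniform on $(0,s_i)$. So, given $\xi\in[1,2]$, the vector $Y$ has density at least $(2W(x))^{-N}$ on $(0,m/2)^N$. If $Y$ lies in this cube, then every $u_i<\frac12$, so $G$ holds. Now apply (5).

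*Proof of (4).* Write $W(y)-W(x)=f_+(y)-f_-(y)$ in positive and negative parts. Only bath bonds change $W$, and they increase it by at most $\xi$. So $Lf_+\le K(T_L+T_R)$, and (2) gives $Pf_+(x)\le C$.

On $G$, each ring passes on at least half of its pool, so
$$z_{N+1}\ge2^{-N}(x_1+\dots+x_N+\xi)\ge2^{-N}W(x).$$
By conservation of energy, $f_-(Y)\ge W(x)-W(Y)=z_{N+1}-\xi\ge2^{-N}W(x)-2$ on $G$. Hence (5) gives
$$PW(x)-W(x)=Pf_+(x)-Pf_-(x)\le C-c\,m^{N/2}\big(2^{-N}W(x)-2\big).$$
Since $m\le1$, this proves (4). ∎

## 5. Coupling by Minkowski's inequality

The next lemma is a form of the polynomial Harris theorem; compare [JR, DFMS, H1]. The supermartingale in its proof is adapted from [DFMS, H1], and the function $\Phi$ from [HM].

**Lemma 3.** *Let $U,g:\Omega\to[0,\infty)$ be measurable, let $b\ge0$, and suppose that*
$$\big(P(U^q)\big)^{1/q}\le U+b-g.$$
*Suppose also that $P(x,\cdot)\ge\delta\theta$ for all $x\in D=\{g\le2b+1\}$, where $\delta\in(0,1)$ and $\theta$ is a probability measure. Put $B=(2b+1)/(1-(1-\delta)^{1/q})$. Then for all $x,x'\in\Omega$ and $n\ge1$,*
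$$\|P_n(x,\cdot)-P_n(x',\cdot)\|\le2\,\big(U(x)+U(x')+B\big)^q\,n^{-q}.$$

*Proof.* Couple two chains $X_n,X_n'$ with kernel $P$, started at $x,x'$, as follows.

- If they are equal, they move together.
- If they differ and both lie in $D$, then with probability $\delta$ they jump to a common point with law $\theta$. Otherwise they move independently with kernel $(P-\delta\theta)/(1-\delta)$.
- In all other cases they move independently with kernel $P$.

Let $\tau$ be their meeting time, and put $\Phi(x,x')=U(x)+U(x')+B\,\mathbf 1_{x\ne x'}$. For $x\ne x'$, Minkowski's inequality gives
$$\|\Phi(X_1,X_1')\|_{L^q}\le U(x)+U(x')+2b-g(x)-g(x')+B\,\mathbb P(X_1\ne X_1')^{1/q}\le\Phi(x,x')-1.$$
For the last step, note that $g(x)+g(x')>2b+1$ outside $D\times D$. On $D\times D$, the term containing $B$ is at most $B(1-\delta)^{1/q}=B-(2b+1)$.

Let $Z_n=\Phi(X_{n\wedge\tau},X'_{n\wedge\tau})+n\wedge\tau$, and let $(\mathcal F_n)$ be the filtration of the pair. On $\{\tau\le n\}$ we have $Z_{n+1}=Z_n$. On $\{\tau>n\}$, Minkowski's inequality gives
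$$\mathbb E[Z_{n+1}^q\mid\mathcal F_n]^{1/q}\le\big(\Phi(X_n,X_n')-1\big)+(n+1)=Z_n.$$
Therefore $n^q\,\mathbb P(\tau>n)\le\mathbb EZ_n^q\le\Phi(x,x')^q$. Finally, $\|P_n(x,\cdot)-P_n(x',\cdot)\|\le2\,\mathbb P(\tau>n)$. ∎

## 6. Proof of the Theorem

### Parts (i) and (iii)

Take
$$U=V^{1/q}+W^{1/q}.$$
By Lemma 1 and (2), $PV\le V+C-c\,m^{1/2-a}$. Apply Minkowski's inequality, then the tangent line bound for the concave function $s\mapsto s^{1/q}$, and then this estimate and (4):
$$\begin{aligned}
\big(P(U^q)\big)^{1/q}&\le(PV)^{1/q}+(PW)^{1/q}\\
&\le U+\tfrac1qV^{1/q-1}(PV-V)+\tfrac1qW^{1/q-1}(PW-W)\\
&\le U+b-g,\qquad\text{where } g=c\,\big(m^{1/2-a/q}+m^{N/2}W^{1/q}\big).
\end{aligned}$$
Here $b$ is a constant, and the last step uses $1\le V\le Cm^{-a}$ and $W\ge1$.

Consider the set $D=\{g\le2b+1\}$. Since $q<2a$, the first term of $g$ forces $m\ge m_*$ on $D$ for some $m_*>0$. The second term then bounds $W$ on $D$. By (3), Lemma 3 applies with $\theta$ uniform on $(0,m_*/2)^N$.

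By Lemma 1, $cM_a\le V+W\le CM_a$, so $U^q\le CM_a$. The distance $\|P_t(x,\cdot)-P_t(x',\cdot)\|$ is at most $2$ and is nonincreasing in $t$. So Lemma 3 yields, for all real $t\ge0$,
$$\|P_t(x,\cdot)-P_t(x',\cdot)\|\le C\,\big(M_a(x)+M_a(x')\big)\,(1+t)^{-q}.\tag{6}$$
Integrating (6) against $\mu\otimes\nu$ gives (i). Part (iii) follows from (6) and the identity
$$\mu(f\,P_th)-\mu(f)\,\mu(P_th)=\iint f(x)\big(P_th(x)-P_th(x')\big)\,\mu(dx)\,\mu(dx').$$

### The steady state and part (ii)

Since $P(V+W)\le V+W+C$, we have $PM_a\le CM_a$. If $\mu(M_a)<\infty$, then (i) with $\nu=\mu P$ gives
$$\|\mu P_{n+1}-\mu P_n\|\le C\,\mu(M_a)\,(1+n)^{-q}.$$
This is summable because $q>1$. So $\mu P_n$ converges in total variation to a probability measure $\pi$ with $\pi P=\pi$, and
$$\|\mu P_n-\pi\|\le C\,\mu(M_a)\,(1+n)^{1-q}.$$

By (i), the limit does not depend on $\mu$. In particular, $P_n(x,\cdot)\to\pi$ for every $x$. If $\pi'$ is any $P$-invariant probability measure, dominated convergence gives $\pi'(A)=\int P_n(x,A)\,\pi'(dx)\to\pi(A)$. So $\pi'=\pi$.

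Taking $\pi'=\pi P_t$ shows that $\pi$ is invariant for every $t$. Then $\|\mu P_t-\pi\|$ is nonincreasing in $t$, and (ii) follows.

For absolute continuity, note that $Q_i(x,\cdot)$ has a density on a line through $x$ whose direction depends only on $i$. By Fubini's theorem, a Lebesgue null set $A$ meets almost every such line in a null set. Hence $Q_i(x,A)=0$ for almost every $x$. So each $Q_i$ preserves absolute continuity of measures, and therefore so do $Q$ and $P_n$. Taking $\mu$ uniform on $[1,2]^N$ shows that $\pi=\lim\mu P_n$ is absolutely continuous.

### Parts (iv) and (v)

For $0<\varepsilon\le1$, let $A_\varepsilon=\{x_1\le\varepsilon\}$. Only bonds $0$ and $1$ change $x_1$, and on $A_\varepsilon$ their total rate is at most $2\sqrt\varepsilon$. Also,
$$Q_0(x,A_\varepsilon)=\mathbb E\min\{1,\varepsilon/(x_1+\xi)\}\ge\varepsilon\,Q_0(x,A_1).$$
Hence
$$L\mathbf 1_{A_\varepsilon}\ge\varepsilon\,r_0\,Q_0\mathbf 1_{A_1}-2\sqrt\varepsilon\,\mathbf 1_{A_\varepsilon}.$$
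The function $r_0Q_0\mathbf 1_{A_1}$ is strictly positive. Differentiating $\pi P_t(A_\varepsilon)=\pi(A_\varepsilon)$ at $t=0$, using (1), gives $\pi(L\mathbf 1_{A_\varepsilon})=0$. So there is a constant $c_1\in(0,1]$ with
$$\pi(A_\varepsilon)\ge c_1\sqrt\varepsilon\qquad(0<\varepsilon\le1).\tag{7}$$

For (iv), we compare tails, as in Hairer [H2, §3.3]. On $A_\varepsilon$ we have $V\ge\varepsilon^{-a}$, and $P_tV\le V+Ct$ by Lemma 1 and (2). Markov's inequality gives
$$\mu P_t(A_\varepsilon)\le C_1\,\varepsilon^a\,(\mu(M_a)+t)$$
for a constant $C_1\ge1$. Choose $\varepsilon\le1$ by
$$\varepsilon^{a-1/2}=\frac{c_1}{2C_1(\mu(M_a)+t)}.$$
Then $\|\mu P_t-\pi\|\ge\pi(A_\varepsilon)-\mu P_t(A_\varepsilon)\ge\frac12c_1\sqrt\varepsilon$, which is (iv).

For (v), we follow Li's idea of putting extra mass near $x_1=0$. Fix $\varepsilon_0\in(0,1]$ with $\pi(A_{\varepsilon_0})\le e^{-2}/2$, and let $\nu_*=\pi(\,\cdot\mid A_{\varepsilon_0})$. Given $t$, put $\varepsilon=\varepsilon_0(1+t)^{-2}$. A process started in $A_\varepsilon$ stays there until time $t$ with probability at least $e^{-2t\sqrt\varepsilon}\ge e^{-2}$. Therefore
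$$\nu_*P_t(A_\varepsilon)\ge e^{-2}\,\nu_*(A_\varepsilon)\ge2\,\pi(A_\varepsilon).$$
By (7), $\|\nu_*P_t-\pi\|\ge\pi(A_\varepsilon)\ge c/(1+t)$. ∎

**Remark.** Only the constants in the proof change if each $r_i$ is replaced by a measurable rate between $r_i/2$ and $r_i$. So the Theorem also holds for the capped rate $\min\{K,\sqrt{x_ix_{i+1}/(x_i+x_{i+1})}\}$ considered in [LX].

## References

The references are given for credit only. The proof does not rely on any of them.

[DFMS] R. Douc, G. Fort, E. Moulines and P. Soulier, *Practical drift conditions for subgeometric rates of convergence*, Ann. Appl. Probab. 14 (2004), 1353–1377.

[H1] M. Hairer, *Convergence of Markov processes*, lecture notes, 2010.

[H2] M. Hairer, *How hot can a heat bath get?*, Comm. Math. Phys. 292 (2009), 131–177.

[HM] M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, in Seminar on Stochastic Analysis, Random Fields and Applications VI, Progr. Probab. 63, Birkhäuser, 2011, 109–117.

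[JR] S. F. Jarner and G. O. Roberts, *Polynomial convergence rates of Markov chains*, Ann. Appl. Probab. 12 (2002), 224–247.

[KMP] C. Kipnis, C. Marchioro and E. Presutti, *Heat flow in an exactly solvable model*, J. Stat. Phys. 27 (1982), 65–74.

[L] Y. Li, *On the polynomial convergence rate to nonequilibrium steady states*, Ann. Appl. Probab. 28 (2018), 3765–3812; arXiv:1607.08492.

[LX] Y. Li and W. Xie, *Thermal conductivity and local thermodynamic equilibrium of stochastic energy exchange models*, arXiv:1808.07953.

[LY] Y. Li and L.-S. Young, *Polynomial convergence to equilibrium for a system of interacting particles*, Ann. Appl. Probab. 27 (2017), 65–90.
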